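# The Ising M-p-spin mean-field model: exact critical temperature and threshold for the discontinuous transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully connected M-p Ising spin glass is analyzed without truncating its free energy and without discarding non-critical modes. We obtain a finite-dimensional formula for the critical temperature and determine rigorously the order of the transition for all but sixteen pairs (M,p). The transition is discontinuous precisely for M ≥ (p+3)/2 when p is odd, and for M ≥ p/2+1 when p ≥ 38 is even. At M = p/2+1 the discontinuity is caused by modes that remain non-critical in the Landau expansion.

## I. Introduction

In the random first order theory of glasses [1], the overlap between two equilibrium configurations jumps at the thermodynamic transition, although there is no latent heat. The M-p model, with M Ising spins per site and p-spin couplings between pairs of sites, was designed to test this scenario on lattices [2,3]. To interpret such a test, one must know which pairs (M,p) have a discontinuous transition in mean field.

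Caltagirone, Ferrari, Leuzzi, Parisi and Rizzo [3] expanded the replicated free energy to third order. They found the values of M for which the ratio of the cubic couplings satisfies $w_2/w_1>1$, which suffices for a discontinuous transition. This condition requires $M\ge 3(p-1)/4$ and never holds for $p\equiv2 \pmod 4$. As they point out, it cannot exclude a large jump of the overlap at smaller M.

Cammarota et al. [4] later solved the case M = p = 3 numerically. Yeo and Moore [5,6] studied a "balanced" variant, with p/2 spins taken from each site, and carried its expansion to fifth order for p = 4. That variant has recently been simulated [7]. The original model is harder to treat rigorously because its covariance is not convex. The free energy of non-convex vector spin glasses has now been expressed through infinite-dimensional Hamilton–Jacobi equations [8], but that work does not address the order of the transition.

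In the present work we find the critical temperature of the original model for all $2\le p\le 2M$, Eq. (13), and prove the following classification.

- The transition is **discontinuous** for $3\le p\le 2M-3$, and for $p=2M-2$ with $M\ge20$.
- The transition is **continuous** for $p=2$, $p=2M-1$, $p=2M$, and for $(M,p)=(3,4)$, where $w_2/w_1=1$.

The sixteen pairs with $p=2M-2$ and $4\le M\le19$ remain undecided.

We use three known tools. The first is the link between a glass transition and the threshold of the planted, or Nishimori, model [9,10]. The second is the formula of Chen, Mourrat and Xia [11] for the planted free energy. The third is the comparison with erasure channels due to Abbe and Boix-Adserà and to Polyanskiy and Wu [12].

Section II defines the model, Sec. III locates the transition, and Sec. IV determines its order. Section V contains our conclusions, and the technical proofs are in the Appendices.

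## II. The Model

Each site $x=1,\dots,N$ carries spins $s_1(x),\dots,s_M(x)$. Write $s_A=\prod_{i\in A}s_i$ and

$$K=\{k:\ 1\le k\le M,\ 1\le p-k\le M\},\qquad n_k=\binom Mk .$$

Unless stated otherwise, $A,B$ range over subsets of $\{1,\dots,M\}$ with size in $K$. The Hamiltonian of Ref. [3] is

$$\mathcal H=-\sum_{x<y}\ \sum_{|A|+|B|=p}J^{xy}_{AB}\,s_A(x)s_B(y),\tag{1}$$

with independent centered Gaussian couplings of variance $1/(NM^{p-1})$. We use $\lambda=\beta^2/M^{p-1}$ as the control parameter.

### A. Free energy and order parameters

The overlaps of two configurations are

$$q_k(s,s')=\frac1{Nn_k}\sum_x\sum_{|A|=k}s_A(x)s'_A(x),\qquad k\in K.$$

On $\mathbb R^K$ define

$$(h,q)=\sum_kn_kh_kq_k,\quad \|q\|^2=(q,q),\quad (Wq)_k=n_{p-k}q_{p-k},\quad \xi(q)=(q,Wq),$$

and put $\nu=\xi(1,\dots,1)$. Then $-\beta\mathcal H=\sqrt{\lambda/N}\,g\cdot v(s)$, where $g$ is a standard Gaussian vector, $v(s)$ has $\nu N(N-1)/2$ entries $\pm1$, and

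$$v(s)\cdot v(s')=\tfrac12N^2\xi(q)+O(N).\tag{2}$$

The symmetric operator $W$ has norm $1/\lambda_0$, with

$$\lambda_0=(n_kn_{p-k})^{-1/2}\quad\text{at }k=\lfloor p/2\rfloor.\tag{3}$$

This is the linear instability point found in Ref. [3].

Let $Z$ be the partition function and $L=Z/\mathbb EZ$. The difference between the annealed and quenched values of $N^{-1}\ln Z$ is

$$D_N(\lambda)=-N^{-1}\,\mathbb E\ln L\ \ge0 .$$

The paramagnetic phase is the set of $\lambda$ where $D_N\to0$. We denote by $P_\lambda$ the disorder-averaged law of the overlap of two Gibbs samples.

### B. Single-site potential

Take $s^*$ uniform on $\{\pm1\}^M$ and observe $Y_A=\sqrt{h_A}\,s^*_A+\zeta_A$, with independent standard Gaussian $\zeta_A$. Define

$$\psi(h)=\mathbb E\ln 2^{-M}\sum_s e^{\sum_A(\sqrt{h_A}Y_As_A-h_A/2)}=\tfrac12\sum_Ah_A-I(s^*;Y),\tag{4}$$

where $I$ is the mutual information. Let $\langle\cdot\rangle$ be the posterior average and $r_A=\mathbb E\langle s_A\rangle^2$. The standard Gaussian-channel identities (see Sec. 2 of Ref. [11]) read

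$$\partial_A\psi=\tfrac12r_A,\qquad \partial_Br_A=\mathbb E\big(\langle s_As_B\rangle-\langle s_A\rangle\langle s_B\rangle\big)^2.\tag{5}$$

The Hessian is an average of entrywise squares of covariance matrices, so $\psi$ is convex.

For small $h$ we have $\langle s_A\rangle=\sqrt{h_A}\zeta_A+O(|h|)$ in all moments, with $h_A=0$ for unobserved nonempty sets. Thus $\partial_Ar_A=1-2h_A+o(|h|)$, and $\partial_Br_A=h_{A\triangle B}+o(|h|)$ for $B\ne A$. Integration gives

$$\psi=\tfrac14\sum_Ah_A^2+\psi_3+o(|h|^3),\qquad \psi_3=-\tfrac16\sum_Ah_A^3+\tfrac12\sum_{\{A,B,C\}}h_Ah_Bh_C,\tag{6}$$

where the last sum is over unordered triples with $A\triangle B=C$.

From now on $h_A=h_{|A|}$, so that $h$ and $r(h)$ are vectors in $\mathbb R^K$. For $q\in[0,1]^K$ set

$$\psi^*(q)=\sup_{h\ge0}\big[\tfrac12(h,q)-\psi(h)\big],\qquad \Phi_\lambda(q)=\tfrac\lambda4\,\xi(q)-\psi^*(q).\tag{7}$$

The potential $\Phi_\lambda$ is upper semicontinuous and vanishes at $0$. Equation (5) gives $\psi(h)=O(\|h\|^2)$, hence $\psi^*(q)\ge c_0\|q\|^2$ with $c_0>0$. Since $I\le M\ln2$, also $\psi^*\le M\ln2$. Convexity gives

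$$\psi^*(r(h))=\tfrac12(h,r(h))-\psi(h).\tag{8}$$

We need two local estimates. Choosing $h=q$ in Eq. (7) yields

$$\Phi_\lambda(q)\le-\tfrac14(1-\lambda/\lambda_0)\|q\|^2+O(\|q\|^3).\tag{9}$$

If $h\ge0$ is a critical mode, $\lambda_0Wh=h$, we insert $r(h)=h+O(\|h\|^2)$ and use Eq. (8) to find

$$\Phi_{\lambda_0}(r(h))=\psi_3(h)+o(\|h\|^3).\tag{10}$$

The two sums in $\psi_3$ play the roles of $w_1$ and $w_2$.

## III. Exact critical temperature

In the planted model, $s^*$ is uniform and $g$ is shifted by $\sqrt{\lambda/N}\,v(s^*)$. The new law of $g$ has density $L$ with respect to the old one. Denote the planted average by $\mathbb E_*$ and set $\Delta_N(\lambda)=N^{-1}\mathbb E_*\ln L$. Let $\Delta_N(\lambda,h)$ be the corresponding mean log-likelihood ratio per site when the variables $Y_A$ of Sec. II B are also observed at each site.

We use Theorem 1.1 of Ref. [11] in the following form. Let the vectors $X_x$ be i.i.d. with entries in $[-1,1]$. In independent standard Gaussian noise, observe $\sqrt{2t/N}\,X_{xA}X_{yB}$ for all $x,y$ and all $(A,B)$ in a fixed set $E$. Observe also $\mathsf h^{1/2}X_x$, for a matrix $\mathsf h\succeq0$. Then the mean log-likelihood ratio per site converges to

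$$\sup_{Q\succeq0}\ \inf_{\mathsf h'\succeq0}\Big[t\sum_{(A,B)\in E}Q_{AA}Q_{BB}+\tfrac12\mathrm{Tr}\,Q(\mathsf h-\mathsf h')+\Psi(\mathsf h')\Big].$$

Here $\Psi$ is the single-site quantity at $t=0$, which is convex [11].

Take $X_{xA}=s^*_A(x)$, $E=\{|A|+|B|=p\}$ and $t=\lambda/4$, since each coupling is observed twice. The terms $x=y$ change the total by $O(1)$.

Both $\Psi$ and its convex conjugate are invariant under spin flips and permutations. Averaging a matrix over these symmetries makes it diagonal, with entries depending only on $|A|$. It does not change the sum over $E$, nor $\mathrm{Tr}\,Q\mathsf h$ when $\mathsf h$ is invariant. By convexity we may therefore restrict first $Q$, and then $\mathsf h'$, to invariant matrices. Entries of $Q$ above 1 give $-\infty$. We obtain

$$\Delta(\lambda,h):=\lim_N\Delta_N(\lambda,h)=\max_{q\in[0,1]^K}\big[\Phi_\lambda(q)+\tfrac12(h,q)\big].\tag{11}$$

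To return to the spin glass, note that $\ln L$ is a Lipschitz function of $g$, with squared constant at most $N\lambda\nu/2$. By gauge symmetry, its planted law conditional on $s^*$ does not depend on $s^*$. Under either law, Gaussian concentration therefore bounds the centered log-Laplace transform of $\ln L$ by $\theta^2N\lambda\nu/4$.

The two relative entropies between these laws are $N\Delta_N$ and $ND_N$. The entropy inequality, applied in both directions, gives

$$\theta(\Delta_N+D_N)\le\min(\Delta_N,D_N)+\theta^2\lambda\nu/4\qquad(\theta>0).$$

Optimizing over $\theta$,

$$(\Delta_N+D_N)^2\le\lambda\nu\,\min(\Delta_N,D_N).\tag{12}$$

Hence $D_N\to0$ if and only if $\max\Phi_\lambda=0$. The paramagnetic phase is exactly $\lambda\le\lambda_c$, where

$$\boxed{\ \lambda_c=\frac{\beta_c^2}{M^{p-1}}=\inf_{q\in[0,1]^K,\ \xi(q)>0}\frac{4\psi^*(q)}{\xi(q)}\ }\tag{13}$$

The bound $\psi^*\ge c_0\|q\|^2$ and Eq. (10) show that $0<\lambda_c\le\lambda_0$.

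The function $N^{-1}\mathbb E\ln Z$ is convex in $\sqrt\lambda$ and tends to $M\ln2+\nu\lambda/4$ for $\lambda\le\lambda_c$. Comparison with the tangent at $\sqrt{\lambda_c}$ gives, for $\lambda\ge\lambda_c$,

$$\limsup_N D_N(\lambda)\le\tfrac\nu4\big(\sqrt\lambda-\sqrt{\lambda_c}\big)^2.\tag{14}$$

In particular there is never a latent heat.

We distinguish two kinds of critical point. The properties stated for each are proved in App. A.

**Discontinuous transition:** $\Phi_{\lambda_0}(q)>0$ for some $q$, or equivalently $\lambda_c<\lambda_0$. Then there are $c_1,C,\epsilon>0$ such that, for all small $t>0$,

$$c_1t^2\le\liminf_N D_N(\lambda_c+t)\le\limsup_N D_N(\lambda_c+t)\le Ct^2,\tag{15}$$

$$P_\lambda(Ct\le\|q\|\le\epsilon)\to0\qquad\text{for }\lambda\le\lambda_c+t,\tag{16}$$

$$\liminf_N\frac1t\int_{\lambda_c}^{\lambda_c+t}P_\lambda(\|q\|>\epsilon)\,d\lambda\ \ge c_1t.\tag{17}$$

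The free energy has a second order singularity, and overlap weight appears at a finite distance from the origin, beyond a gap.

**Continuous transition:** $q=0$ is the only maximizer of $\Phi_{\lambda_0}$. Then $\lambda_c=\lambda_0$, and for every $\epsilon>0$ there is $\delta>0$ such that

$$P_\lambda(\|q\|>\epsilon)\to0\qquad\text{for }\lambda\le\lambda_c+\delta.\tag{18}$$

## IV. Analysis of the critical point

To prove discontinuity it is enough to exhibit one point where $\Phi_{\lambda_0}>0$. To prove continuity we use the following test, derived in App. B.

Given $x\in[0,1]^K$, mark each set $A$ independently with probability $x_{|A|}$. Let $P_k(x)$ be the probability that a given set of size $k$ lies in the span of the marked sets under symmetric difference. It is nondecreasing in $x$. The transition is continuous if the system

$$x_k+x_k^2\le\lambda_0\,n_{p-k}\,P_{p-k}(x),\qquad k\in K,\tag{19}$$

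has only the solution $x=0$.

### A. $3\le p\le2M-3$

At $q=(1,\dots,1)$ we have $\Phi_{\lambda_0}\ge\lambda_0\nu/4-M\ln2$. It therefore suffices that

$$\lambda_0\nu>4M\ln2=2.772\ldots\times M .$$

This says that the paramagnetic entropy would be negative at the linear instability. That entropy was also examined for the balanced p = 4 model in Ref. [6].

If $p=2k$, then $2\le k\le M-2$ and $M\ge4$. Since

$$\frac{n_{k-1}n_{k+1}}{n_k^2}=\frac k{k+1}\,\frac{M-k}{M-k+1}\ge\frac49,$$

we get $\lambda_0\nu\ge\frac{17}9n_k\ge\frac{17}9\binom M2\ge\frac{17}6M$, which is enough.

If $p=2k+1$ and $M\ge5$, then $n_kn_{k+1}\ge M\binom M2$. Hence $\lambda_0\nu\ge2\sqrt{n_kn_{k+1}}\ge M\sqrt{2(M-1)}\ge\sqrt8\,M$, which is again enough.

Three pairs remain. For $(M,p)=(4,5)$ we have $\lambda_0\nu=56/\sqrt{24}>11.4>16\ln2$. For the other two we use Eq. (10), in agreement with Ref. [3]:

- For $(3,3)$ the critical mode is $h_1=h_2=t$, and $\psi_3=t^3>0$.
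- For $(4,3)$ it is $h_1=\sqrt{3/2}\,t$, $h_2=t$, and $\psi_3=(11/2-\sqrt{3/2})\,t^3>0$.

The transition is thus discontinuous in the whole range, including $p\equiv2\pmod4$.

### B. $p=2$, $p=2M$ and $p=2M-1$

For $p=2$ or $p=2M$ there is a single $k$, and $P_k=x_k$. Equation (19) becomes $x_k+x_k^2\le x_k$, so the transition is continuous.

For $p=2M-1$ put $\sigma_0=\prod_is_i$ and $\sigma_i=\sigma_0s_i$. These are the products of $M$ and $M-1$ spins. The only relation among them is

$$\sigma_1\cdots\sigma_M=\sigma_0^{M+1}.\tag{20}$$

Write $a=x_{M-1}$ and $b=x_M$. For even $M$, $P_M\le b+a^M$ and $P_{M-1}\le a+a^{M-1}b$. For odd $M\ge3$, $P_M=b$ and $P_{M-1}\le a+a^{M-1}$. In both cases Eq. (19) implies

$$\sqrt M\,a(1+a)\le b+a^2,\qquad b(1+b)\le\sqrt M\,a\,[1+\max(a,b)].$$

If $a=0$, then $b=0$. If $a>0$, the first inequality forces $b>a$, so that $b+a^2<b(1+a)$. The first inequality then gives $\sqrt M\,a<b$, while the second gives $b\le\sqrt M\,a$. This contradiction shows that the transition is continuous for every $M\ge2$.

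### C. $p=2M-2$, $M=3$

Here the cubic term vanishes, as in the four-state Potts glass [13]. Write $a=x_2$, $b=x_3$, $c=x_1$. Equation (19) reads

$$a+a^2\le P_2,\qquad b+b^2\le P_1,\qquad3(c+c^2)\le P_3.\tag{21}$$

Let $V$ be the span of the marked two-element sets. A given two-element set belongs to $V$ with probability $w=a+a^2-a^3$.

The four sets of odd size have empty symmetric difference. An unmarked odd set is therefore in the span only if the other three are marked, or if it differs from a marked odd set by an element of $V$. Hence

$$P_3\le b+(1-b)(3cw+c^3),\qquad P_1\le c+(1-c)\big[(b+2c)w+bc^2\big].\tag{22}$$

A two-element set $A\notin V$ is in the span only if two marked odd sets have symmetric difference in $A\triangle V$. For each element of $A\triangle V$ this has probability at most $c^2+bc$. The event $A\notin V$ occurs with $|V|=1$ with probability $(1-a)^3$, and with $|V|=2$ with probability $2a(1-a)^2$. The first inequality in Eq. (21) then gives

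$$a^3\le(1-a)^2(1+3a)\,c(b+c).\tag{23}$$

Let $t=\max(c,4b/9)$. If $t=0$, then $a=0$ by Eq. (23). Suppose $t>0$. Since $3(c+c^2)\le1$, we have $t\le4/9$. By monotonicity we may evaluate the bounds (22) at $(b,c)=(9t/4,t)$.

If $c=t$, the third inequality in Eq. (21) gives

$$3w+t^2\ge\frac{3/4+3t}{1-9t/4},\qquad\text{so}\qquad w\ge0.25+1.56\,t+3t^2.$$

If $b=9t/4$, the second gives

$$\frac{17}4w+\frac94t^2\ge\frac{5/4+81t/16}{1-t},\qquad\text{so}\qquad w\ge0.29+1.48\,t+0.95\,t^2.$$

Both quadratics exceed $0.24+1.8\,t$, because the differences have negative discriminant.

Now $w(0.2)=0.232$ and $0\le dw/da\le4/3$. It follows that $a>0.2$ and $t\le\frac{20}{27}(a-0.2)$. Since $c(b+c)\le13t^2/4$, Eq. (23) requires

$$1\le1.79\,(1-a)^2(1+3a)\,\frac{(a-0.2)^2}{a^3}.$$

For $0.2\le a\le0.35$, the right side is at most $1.79\times1.024\times0.525<0.97$. For $a\ge0.35$, use $(1-a)(a-0.2)/a\le1.2-2\sqrt{0.2}<0.306$. The right side is then at most $1.79\times0.306^2\times5.86<0.99$.

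There is no nonzero solution, and the transition is continuous.

### D. $p=2M-2$, $M\ge20$

The products of $M$, $M-1$ and $M-2$ spins are $\sigma_0$, $\sigma_i$ and $\sigma_0\sigma_i\sigma_j$. Only $q_{M-1}$ is critical, and $\lambda_0=1/M$. The idea is that ordering $\sigma_0$ costs at most $\ln2$ per site, but it activates a pair interaction among all $M$ variables $\sigma_i$.

Let $\tilde\psi(h_{M-1},h_{M-2})$ be the function (4) for $M$ independent spins $\sigma_i$, when each $\sigma_i$ is observed with strength $h_{M-1}$ and each $\sigma_i\sigma_j$ with strength $h_{M-2}$. We have

$$I(s^*;Y)\le\ln2+I(s^*;Y\,|\,\sigma_0).$$

Given $\sigma_0$, the observations are those defining $\tilde\psi$, but by Eq. (20) the $\sigma_i$ are uniform on one parity class. The two classes give the same information by gauge symmetry. By the chain rule, this information is at most the one for unconstrained spins. Therefore

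$$\psi(h)\ge\tfrac12h_M-\ln2+\tilde\psi(h_{M-1},h_{M-2}).$$

Define the one-spin quantities

$$\psi_1(\eta)=\mathbb E\ln\cosh(\eta+\sqrt\eta\,\zeta)-\eta/2,\qquad\rho(\eta)=2\psi_1'(\eta).$$

Fix $\eta>0$ and put $u=\rho(\eta)$. At the point $(\eta,0)$ the spins are independent under the posterior. The convex function $\tilde\psi$ lies above its tangent plane there:

$$\tilde\psi\ge M\psi_1(\eta)+\tfrac12Mu\,(h_{M-1}-\eta)+\tfrac12\tbinom M2u^2h_{M-2}.$$

Choose $(q_{M-2},q_{M-1},q_M)=(u^2,u,1)$. All the dependence on $h$ in Eq. (7) cancels against these lower bounds, leaving

$$\psi^*(q)\le\ln2+M\big[\eta u/2-\psi_1(\eta)\big].$$

At this point $\lambda_0\xi(q)=(2M-1)u^2$. Minimizing the resulting quadratic in $u$, we find

$$\Phi_{\lambda_0}(q)\ge M\Big[\psi_1(\eta)-\frac{\eta^2}{8-4/M}\Big]-\ln2.\tag{24}$$

In App. C we show that $\psi_1(1.21)>0.2226$. For $M\ge20$ the bracket then exceeds $0.2226-0.1878=0.0348$, and $20\times0.0348>\ln2$. The transition is discontinuous.

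This jump is due to the non-critical modes. If $M$ is even and only the couplings with $|A|=|B|=M-1$ are kept, the $\sigma_i$ are independent Ising variables. The model then becomes the $p=2$ model, whose transition is continuous. The equivalence between the full and balanced models suggested in Ref. [3] therefore fails for infinitely many pairs.

Table I collects the results. The transition is discontinuous for every $M\ge M_{\rm disc}$ and continuous for $p/2\le M<M_{\rm disc}$.

**Table I.** Thresholds for a discontinuous transition.

| $p$ | $M_{\rm disc}$ | Values of $M$ with $w_2/w_1>1$ |
|---|---|---|
| odd | $(p+3)/2$ | only $M\ge3(p-1)/4$ |
| $4$ | $4$ | $M\ge4$ |
| even, $6\le p\le36$ | $p/2+1$ or $p/2+2$ | $M\ge3p/4$; none if $p\equiv2\pmod 4$ |
| even, $p\ge38$ | $p/2+1$ | $M\ge3p/4$; none if $p\equiv2\pmod 4$ |

## V. Conclusions

We have located the transition of the fully connected M-p model exactly and replaced the sufficient condition $w_2/w_1>1$ with a sharp threshold. The threshold grows as $p/2$ rather than $3p/4$, and it is finite for every $p\ge3$. For example, at $p=40$ it drops from 30 to 21. At $p=38$, where the cubic criterion gives no information, it equals 20. The mean-field transition of the model $(M,p)=(2,3)$ simulated in Ref. [2] is proved to be continuous.

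For even $p$ between 6 and 36 the threshold is fixed only to within one unit. Each of these sixteen cases is reduced to maximizing $\Phi_{\lambda_0}$ over three variables, which we have not done. We have also not determined the replica symmetry breaking pattern of the glass phase beyond Eqs. (15)–(18).

## Appendix A: Overlap distribution at the critical point

In this Appendix $\langle\cdot\rangle$ is the Gibbs average of the $N$-site model. For fixed $u>0$, concentration gives $L\ge e^{-N(D_N+u)}$ with probability tending to one. For any set $S$ of overlap values and $j=1,2$, it follows that

$$P_\lambda(S)\le o(1)+e^{jN(D_N+u)}\,\mathbb E\big[L^j\langle\mathbf 1_S\rangle\big].\tag{A1}$$

### 1. Discontinuous case

Fix $\lambda_1\in(\lambda_c,\lambda_0)$. By Eq. (9), for $\lambda_c<\lambda\le\lambda_1$ the maximizers of $\Phi_\lambda$ stay outside a fixed neighborhood of $0$. Letting $\lambda\downarrow\lambda_c$ produces $q^*\ne0$ with $\Phi_{\lambda_c}(q^*)=0$. Then $\xi(q^*)>0$ and $\Delta(\lambda_c+t,0)\ge t\,\xi(q^*)/4$. Equations (12) and (14) now give Eq. (15).

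Next,

$$\mathbb E\big[L^2\langle\mathbf 1_S\rangle\big]=4^{-MN}\sum_{s,s'}\mathbf 1_S\,e^{\lambda\,v(s)\cdot v(s')/N}.$$

The overlap takes polynomially many values. By Chernoff's bound, a value $q$ has probability at most $\exp N[-\|q\|^2/2+O(\|q\|^3)]$ for independent uniform $s,s'$.

Use Eq. (2) and $\xi(q)\le\|q\|^2/\lambda_0$. There are $\epsilon,c_2>0$ such that, for $\lambda\le\lambda_1$, each value with $\|q\|\le\epsilon$ contributes $O(e^{-c_2N\|q\|^2})$. Equation (A1) with $j=2$ and $u=t^2$, together with Eq. (14), gives Eq. (16) for $C$ large enough.

Finally, Gaussian integration by parts gives $D_N'=\frac14\mathbb E\langle\xi(q)\rangle+O(1/N)$. Integrate this from $\lambda_c$ to $\lambda_c+t$. Overlaps with $\|q\|<Ct$ contribute $O(t^3)$, and those in Eq. (16) contribute $o(1)$ as $N\to\infty$. Since $\xi\le\nu$, the lower bound in Eq. (15) implies Eq. (17), after decreasing $c_1$.

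### 2. Continuous case

Fix $k$ and $\epsilon>0$. Let $h$ have $h_k=\eta$ and all other entries zero. At $\lambda_0$ the maximizers in Eq. (11) tend to $0$ as $\eta\to0$, so $\Delta(\lambda_0,h)=o(\eta)$. We can therefore fix $\eta,\delta>0$ such that $\Delta(\lambda,h)\le\epsilon^2\eta/4$ for all $\lambda\le\lambda_0+\delta$.

Form a second likelihood ratio $L'$ from the same data, replacing the factor $e^{\sqrt\eta Y_As_A-\eta/2}$ at each site by $e^{\mu Y_As_A-\mu^2/2}$, with $\mu=\pm\epsilon\sqrt\eta$. It has mean one under pure noise. Positivity of relative entropy gives $\mathbb E_*\ln L'\le N\Delta_N(\lambda,h)$.

By Jensen's inequality, removing the noise from the $Y_A$ can only lower $\mathbb E_*\ln L'$. Using also $\mathbb E_*\ln L\ge0$, we obtain

$$\mathbb E_*\Gamma\le N\big[\Delta_N(\lambda,h)+n_k\epsilon^2\eta/2\big],\qquad\Gamma=\ln\big\langle e^{\pm\epsilon\eta Nn_kq_k(s,s^*)}\big\rangle.$$

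Markov's inequality gives

$$\big\langle\mathbf 1\{\pm q_k(s,s^*)>\epsilon\}\big\rangle\le e^{\Gamma-Nn_k\epsilon^2\eta}.$$

The exponent has mean at most $-N[\epsilon^2\eta/4-o(1)]$. It is $O(\sqrt N)$-Lipschitz in $g$, and its conditional law does not depend on $s^*$. By concentration, the planted mean of the left side is at most $e^{-c_3N}$ for large $N$, with $c_3>0$ independent of $\lambda\le\lambda_0+\delta$.

By Bayes' rule this mean equals $\mathbb E[L\langle\mathbf 1\{\pm q_k(s,s')>\epsilon\}\rangle]$. Decrease $\delta$ until Eq. (14) gives $\limsup D_N<c_3/2$. Apply Eq. (A1) with $j=1$ and $u=c_3/4$, sum over $k$ and both signs, and rescale $\epsilon$. This proves Eq. (18).

## Appendix B: Test for a continuous transition

### 1. Maximizers

Let $q$ maximize $\Phi_{\lambda_0}$ and put $h=\lambda_0Wq$. Moving from $q$ toward any $q'\in[0,1]^K$ and using convexity of $\psi^*$ gives

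$$\tfrac12(h,q'-q)\le\psi^*(q')-\psi^*(q).$$

Take $q'=r(h)$. Equation (8) then shows that $h$ attains the supremum defining $\psi^*(q)$. Increasing one coordinate of $h$ gives $q_k\le r_k(h)$. Therefore

$$h_k\le\lambda_0n_{p-k}\,r_{p-k}(h).\tag{B1}$$

Set $x_k=\rho(h_k)$. We prove below that $r_k(h)\le P_k(x)$ and $x_k+x_k^2\le h_k$. Then Eq. (B1) implies Eq. (19). If $x=0$ is its only solution, we conclude that $h=0$ and $q=0$.

### 2. Comparison with erasures

This is the argument of Ref. [12], applied to products of spins. Observing $Y_B$ is equivalent to receiving a sign that equals $s^*_B$ with probability $(1+m)/2$. The reliability $m=|\tanh(\sqrt{h_B}Y_B)|$ is known to the observer, is independent of $s^*$, and satisfies $\mathbb Em^2=\rho(h_B)$.

Let $\langle\cdot\rangle$ be the posterior given all other observations. By Bayes' rule, receiving the sign increases the expected squared posterior mean of $s_A$ by

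$$\frac{m^2\big(\langle s_As_B\rangle-\langle s_A\rangle\langle s_B\rangle\big)^2}{1-m^2\langle s_B\rangle^2}.$$

The increment is zero if $\langle s_B\rangle^2=1$. In all cases it is convex in $m^2$.

Replacing $m$ by a $\{0,1\}$-valued variable with the same second moment thus cannot decrease $r_A$. Do this for each $B$ in turn. At the end, $s_B^*$ is revealed if $B$ is marked and is otherwise unobserved. The quantity $\langle s_A\rangle^2$ then equals 1 if $A$ is in the span of the marked sets, and 0 otherwise. Hence $r_k\le P_k$.

### 3. The inequality $\rho+\rho^2\le\eta$

Let $\theta=\eta+\sqrt\eta\,\zeta$ and $m=\tanh\theta$. The Nishimori identity gives $\rho=\mathbb Em=\mathbb Em^2$. For $\eta>0$ put $\omega=\mathbb Em^4/\rho$. Equation (5) becomes $\rho'=1-2\rho+\rho\omega$.

Integration by parts gives $\mathbb E\,\theta m=\eta\,\mathbb Em+\eta\,\mathbb E(1-m^2)=\eta$. Expand $\theta=\operatorname{artanh}m$ and apply Jensen's inequality with weight $m^2/\rho$:

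$$\frac\eta\rho\ge1+\sum_{j\ge1}\frac{\omega^j}{2j+1}\ge1+\sum_{j\ge1}\frac{\omega^j}{2^{j+1}}=1+\frac\omega{4-2\omega}.$$

Wherever $\eta<\rho+\rho^2$, this forces $\omega<4\rho/(1+2\rho)$, and hence

$$(\rho+\rho^2)'=(1+2\rho)(1-2\rho+\rho\omega)<1.$$

The function $\eta-\rho-\rho^2$ vanishes at $0$ and is increasing wherever it is negative. It is therefore never negative.

## Appendix C: Lower bound on $\psi_1(1.21)$

Let $\varphi$ be the standard Gaussian density, and let $R(y)=\int_0^\infty e^{-yt-t^2/2}dt$ be the Mills ratio. With $\eta=y^2$ and $\theta=\eta+y\zeta$,

$$\mathbb E|\theta|=\eta+\varphi(y)\,[2y-2\eta R(y)],\qquad \mathbb Ee^{-2j|\theta|}=\varphi(y)\big[R((2j-1)y)+R((2j+1)y)\big].$$

Insert these in $\ln\cosh\theta=|\theta|-\ln2+\sum_{j\ge1}(-1)^{j+1}e^{-2j|\theta|}/j$ to obtain

$$\psi_1(\eta)=\frac\eta2-\ln2+\varphi(y)\Big[2y+(1-2\eta)R(y)+\sum_{j\ge1}\frac{(-1)^{j+1}}{j(j+1)}R((2j+1)y)\Big].$$

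The series alternates with decreasing terms, so stopping at $j=2$ gives a lower bound. For $y=1.1$ the standard values are

$$\varphi(1.1)>0.21785,\quad R(1.1)<0.6228,\quad R(3.3)>0.2806,\quad R(5.5)<0.1764.$$

The bracket exceeds $1.4265$. Therefore

$$\psi_1(1.21)>0.605-0.69315+0.21785\times1.4265>0.2226 .$$
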